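\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[left=1.2in, right=1.2in, bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\substep}[1]{\vspace{1ex}\noindent\textbf{#1}}

\begin{document}

\title[]{ABSOLUTE CONTINUITY OF RIESZ EQUILIBRIUM MEASURES ON SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riesz $s$-equilibrium measure of a compact $m$-dimensional $C^{1,\delta}$ surface in $\R^d$, of any codimension and with or without boundary, is absolutely continuous whenever $s+1+\delta>m$. For smooth surfaces this covers the whole range $m-2<s<m$ and answers a question of D\k{a}browski and Orponen. If $s+1+\delta<m$ and $\delta<1$, the measure can charge a set of dimension $s+1+\delta$, but no interior set of smaller dimension. At the critical smoothness $\delta=m-s-1\in(0,1)$, we prove that a square Dini condition is the exact threshold between absolute continuity and singularity.
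\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
How a unit charge distributes itself over a conductor is one of the oldest questions of potential theory; see \cite{L72,BHS19}. For $0\le s<d$ and $z\in\R^d$, let
\[
k(z)=\frac{|z|^{-s}}{s}\quad\text{if } s>0,\qquad k(z)=\log\frac1{|z|}\quad\text{if } s=0.
\]
If a compact set $K\subset\R^d$ carries a probability measure of finite energy $\iint k(x-y)\,d\mu(x)\,d\mu(y)$, then exactly one probability measure on $K$ minimizes this energy. It is called the $s$-equilibrium measure of $K$.

For $s=d-2$ this is harmonic measure with pole at infinity. By Dahlberg's theorem \cite{D77}, it is absolutely continuous with respect to surface measure when $K$ bounds a Lipschitz domain. For $s>d-2$ the potential still satisfies a maximum principle. In that range Wallin \cite{W65} proved absolute continuity in the interior of $K$, and Hardin, Reznikov, Saff and Volberg \cite{HRSV19} treated $C^\infty$ hypersurfaces.

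For $s<d-2$ the maximum principle fails and much less is known. The potential need not be constant on $K$, and the support of the measure is itself an unknown. For instance, Hardin, Saff and Stahl \cite{HSS07} showed that the logarithmic equilibrium measure of a torus in $\R^3$ lives on its outer part. See \cite{Dim26} for recent work on the dimension of the support. D\k{a}browski and Orponen \cite{DO25} proved that the logarithmic equilibrium measure of a $C^{1,\delta}$ curve in $\R^d$ is absolutely continuous. In their list of open problems they ask the following.

\begin{quote}
Is the $s$-equilibrium measure of a compact smooth $m$-dimensional surface absolutely continuous for all $s\in(m-2,m)$?
\end{quote}

We answer this question affirmatively. For $m-2<s<m-1$ we also find exactly how much smoothness is needed. Unlike for harmonic measure, H\"older continuity of the tangent plane is not enough, even in codimension one.

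\subsection{Statement of main results}
By an $m$-surface we mean a compact $m$-dimensional $C^1$ submanifold $M\subset\R^d$, possibly with boundary $\partial M$. We write $\pi_x$ for the orthogonal projection onto its tangent space at $x$. A modulus is a positive nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(t)/t$ is nonincreasing. We say that $M$ is of class $C^{1,\omega}$ if
\[
\|\pi_x-\pi_y\|\le C\,\omega(|x-y|)\quad\text{for all distinct }x,y\in M,
\]
and of class $C^{1,\delta}$ if this holds with $\omega(t)=t^\delta$. We always assume $0\le s<m$, and $\mu$ denotes the $s$-equilibrium measure of $M$.

\begin{theorem}\label{thm:main}
Let $M\subset\R^d$ be an $m$-surface of class $C^{1,\delta}$, with $0<\delta\le1$.
\begin{itemize}
\item[(a)] If $s+1+\delta>m$, then $\mu\ll\HH^m|_M$, and the density of $\mu$ is locally bounded on $M\setminus\partial M$.
\item[(b)] If $s+1+\delta<m$, or if $\delta=1$ and $s=m-2$, then for every compact $M'\subset M\setminus\partial M$ there is a constant $C$ such that
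\[
\mu(B(x,r))\le C\,r^{s+1+\delta}\quad\text{for all }x\in M'\text{ and }r>0.
\]
\end{itemize}
\end{theorem}

Part (a) with $\delta=1$ answers the question above. The exponent in (b) is sharp for $\delta<1$.

\begin{theorem}\label{thm:sharp}
Let $0<\delta<1$ and $s+1+\delta<m$. There is an $m$-surface $M\subset\R^{m+1}$ of class $C^{1,\delta}$, without boundary, such that $\mu$ gives positive mass to a compact set of Hausdorff dimension $s+1+\delta$.
\end{theorem}

Our last result concerns the critical case.

\begin{theorem}\label{thm:critical}
Let $m\ge2$, $m-2<s<m-1$ and $\delta=m-s-1$. Let $\omega$ be a modulus such that $\omega(t)/t^\delta$ is nondecreasing.
\begin{itemize}
\item[(a)] Suppose that
\begin{equation}\label{eq:dini}
\int_0^1\Big(\frac{\omega(t)}{t^{m-s-1}}\Big)^2\,\frac{dt}t<\infty.
\end{equation}
Then $\mu\ll\HH^m|_M$ for every $m$-surface $M\subset\R^d$ of class $C^{1,\omega}$, and the density belongs to $L^2_{\rm loc}(M\setminus\partial M)$.
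\item[(b)] If \eqref{eq:dini} fails, there is an $m$-surface $M\subset\R^{m+1}$ of class $C^{1,\omega}$, without boundary, such that $\mu\perp\HH^m|_M$.
\end{itemize}
\end{theorem}

\begin{remark}
For surfaces with boundary the range $s>m-2$ is optimal. Indeed, for $s\le m-2$ the equilibrium measure of a flat $m$-dimensional ball lives on its boundary sphere \cite[Chapter II]{L72}. If $\partial M=\varnothing$, Theorem \ref{thm:main}(b) also covers the endpoint $s=m-2$. In particular, the logarithmic equilibrium measure of a closed $C^{1,1}$ surface in $\R^3$ has bounded density.
\end{remark}

\begin{remark}
Condition \eqref{eq:dini} is analogous to the square Dini condition of Fabes, Jerison and Kenig \cite{FJK84} for elliptic measure. Here it is imposed on the derivative of order $m-s$ of the surface.
\end{remark}

\textbf{Novelty and comparison with the result of D\k{a}browski and Orponen.}
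The main theorem of \cite{DO25} concerns $m=1$ and $s=0$. We go further in two respects.
\begin{itemize}
\item \textbf{All dimensions and exponents (Theorem \ref{thm:main}):} We treat every $m$ and every $s\in(m-2,m)$. Already for curves we improve the local $L^p$ bounds of \cite{DO25} to local boundedness, which is also asked for there.
\item \textbf{Optimal smoothness (Theorems \ref{thm:sharp} and \ref{thm:critical}):} In \cite{DO25} any $\delta>0$ suffices. For $s<m-1$ this is false, and for $m-2<s<m-1$ we locate the threshold exactly.
\end{itemize}

We do not describe the support of $\mu$. For smooth closed surfaces and $s<m-2$ we obtain only the growth bound in Theorem \ref{thm:main}(b).

\subsection{Main ideas of proof}
A point $x\in\supp\mu$ is essentially a minimum point on $M$ of the potential of $\mu$. We compare the value there with an average over $M$ at scale $r$. On a plane, averaging lowers the potential by at least $c\,r^{-s}\mu(B(x,r))$. On $M$ this loss has to be made up by curvature, and so the density of $\mu$ is controlled by the non-flatness of $M$. See Proposition \ref{prop:key}. Testing at a minimum of the potential is a familiar idea for interaction energies in Euclidean space \cite{BCLR13,CDM16}. To pass from Proposition \ref{prop:key} to Theorem \ref{thm:main} we improve the growth exponent step by step, as in \cite{DO25}. We do not need to invert any operator. The boundary is handled by a second averaging kernel, adapted to a half-space.

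The main curvature term pairs the normal component of the Riesz transform $\nabla k*\mu$ with a truncated nonlocal mean curvature of $M$ of order $m-s$. In the critical case this curvature is a sum of almost orthogonal contributions of size $\omega(t)/t^{m-s-1}$, one for each dyadic scale $t$. This is the source of \eqref{eq:dini}.

For the examples we choose the measure first. If its dimension exceeds $s+1$, its potential is $C^1$, and we can look for $M$ as a level set. A contraction argument shows that every measure on the sphere which is close to being rotation invariant becomes, after a radial deformation and up to a bounded factor, an equilibrium measure. See Proposition \ref{prop:prescribe}. In the critical case we apply this to a smooth singular measure of the kind constructed by Piranian \cite{P66}, Shapiro \cite{S68} and Kahane \cite{K69}.

\section{Preliminaries}

\subsection{Notations}
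Balls are closed. We write $X\lesssim Y$ if $X\le CY$. Unless stated otherwise, constants may depend on $m,d,s,\delta,\omega$, on the surface $M$, and on a fixed compact set $M'\subset M\setminus\partial M$. We set
\[
\alpha=m-s,\qquad a=\min(\alpha,2).
\]
For a density $P$ on $\R^m$ we put $P_r(z)=r^{-m}P(z/r)$.

\subsection{Equilibrium measures}
Let $U=k*\mu$ and let $W$ be the energy of $\mu$. We use the following classical facts; see \cite[Chapter II]{L72} and \cite[Chapter 4]{BHS19}.

\begin{lemma}\label{lem:frostman}
We have $U\le W$ on $\supp\mu$, and $U\ge W$ on $M$ outside a set which is null for every measure of finite energy. Conversely, a probability measure on $M$ whose potential equals a finite constant on $M$ is the equilibrium measure.
\end{lemma}

Since $s<m$, the measure $\HH^m|_M$ has finite energy. Hence, for every $x\in\supp\mu$,
\begin{equation}\label{eq:min}
U(x)\le U(x')\ \text{ for $\HH^m$-a.e. }x'\in M,\qquad \int|k(x-y)|\,d\mu(y)\lesssim1.
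\end{equation}
Also, $\mu$ has no atoms.

\subsection{Graph coordinates}
Let $M$ be of class $C^{1,\delta}$. There is $\rho\in(0,1)$ with the following property. For each $x\in M'$, take orthonormal coordinates $\R^d=\R^m\times\R^{d-m}$ in which $x=0$ and the tangent space is $\R^m$. Then there is a $C^1$ map $A=A_x$, defined for $|z|\le\rho$, such that the image of $\Gamma(z)=(z,A(z))$ lies in $M$ and contains $M\cap B(x,\rho)$, and
\begin{equation}\label{eq:graph}
|DA|\le1,\qquad |A(z)|\lesssim|z|^{1+\delta},\qquad |DA(z)-DA(z')|\lesssim\|\pi_{\Gamma(z)}-\pi_{\Gamma(z')}\|.
\end{equation}

\subsection{Two averaging kernels}
The next two lemmas are forms of classical balayage identities. They are proved in Appendix \ref{app:kernels}.

\begin{lemma}\label{lem:P}
If $\alpha<2$, let $P(z)=c\,(1+|z|^2)^{-(m+\alpha)/2}$. If $\alpha\ge2$, let $P=c\,\chi_{B(0,L_0)}$ with $L_0=L_0(m,s)$ large. In both cases choose $c$ so that $\int_{\R^m}P=1$. Then $\Phi_r:=k-k*P_r$ is nonnegative on $\R^m$, and
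\begin{equation}\label{eq:Phi}
\Phi_r(w)\gtrsim|w|^{-s}\quad\text{for }0<|w|\le r.
\end{equation}
Moreover, for all $r,R>0$,
\begin{equation}\label{eq:tailP}
\int\min\Big(1,\frac{|z|^2}{R^2}\Big)P_r(z)\,dz\lesssim\Big(\frac rR\Big)^a.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Q}
Let $s>0$ and $\alpha<2$. On $\R^m_+=\{z_m>0\}$ consider the probability density $Q(z)=c\,z_m^{-\alpha/2}|z+e_m|^{-m}$. Then
\begin{equation}\label{eq:Q}
\int k(z-w)\,Q_r(z)\,dz=k(w+re_m)\quad\text{whenever }w_m\ge0,
\end{equation}
and, for all $r,R>0$,
\begin{equation}\label{eq:tailQ}
\int\min\Big(1,\frac{|z|}{R}\Big)Q_r(z)\,dz\le C(m,s)\Big(\frac rR\Big)^{\alpha/2}.
\end{equation}
\end{lemma}

\section{The mass of a small ball}

This section contains the two estimates behind our positive results, one for interior points and one for boundary points.

\subsection{Key estimate at interior points}
For $x\in M'$ and $0<R\le\rho$, we measure the non-flatness of $M$ by the mean height
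\[
\mathcal A_x(r,R)=\Big|\int_{|z|<R}A_x(z)\,P_r(z)\,dz\Big|.
\]

\begin{proposition}\label{prop:key}
Let $M$ be of class $C^{1,\delta}$. There is $r_0\in(0,\rho/100)$ such that, for all $x\in M'\cap\supp\mu$ and $0<r\le r_0$,
\begin{equation}\label{eq:key}
\frac{\mu(B(x,r))}{r^s}\lesssim r^a+\int_{|y-x|>r}\Big(\frac{r^a}{|y-x|^{s+a-2\delta}}+\frac{\mathcal A_x(r,R_y)}{|y-x|^{s+1-\delta}}\Big)\,d\mu(y),
\end{equation}
where $R_y=\frac14\min(|y-x|,\rho)$.
\end{proposition}

\begin{proof}
We use the graph coordinates at $x=0$. For $y\in M\setminus\{0\}$ put
\[
D(y)=\int_{|z|<\rho}\big[k(\Gamma(z)-y)-k(y)\big]P_r(z)\,dz.
\]
By \eqref{eq:min} and Fubini's theorem,
\begin{equation}\label{eq:positive}
\int D(y)\,d\mu(y)=\int_{|z|<\rho}\big[U(\Gamma(z))-U(0)\big]P_r(z)\,dz\ge0.
\end{equation}
We will bound $D$ from above.

\substep{Step 1: The flat part.}
Let $|y|\le\rho$. Write $y=\Gamma(w)=(w,b)$, so that $|w|\le|y|\le\sqrt2\,|w|$ and $|b|\lesssim|w|^{1+\delta}$. Define
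\[
e(z)=k(\Gamma(z)-y)-k(z-w)=\mathcal G\big(z,|A(z)-b|^2\big),
\]
where
\[
\mathcal G(z,u)=-\frac12\int_0^u\big(|z-w|^2+v\big)^{-1-s/2}\,dv.
\]
Then
\begin{equation}\label{eq:esign}
e(z)\le0,\qquad -e(0)\lesssim|w|^{2\delta-s},
\end{equation}
and
\[
D(y)=-\Phi_r(w)+\int_{|z|\ge\rho}\big[k(w)-k(z-w)\big]P_r\,dz+E(y),
\]
with $E(y)=\int_{|z|<\rho}[e(z)-e(0)]P_r\,dz$. For $\alpha\ge2$ the middle term vanishes if $r_0$ is small. For $\alpha<2$ we use $P_r(z)\lesssim r^\alpha|z|^{-m-\alpha}$ and $-k(z-w)\le\log(1+|z|)$. In both cases,
\begin{equation}\label{eq:flat}
D(y)\le-\Phi_r(w)+Cr^a\big(1+|k(y)|\big)+E(y).
\end{equation}

\substep{Step 2: The points with $|y|\le r$.}
By \eqref{eq:esign} and \eqref{eq:Phi}, we have $E(y)\lesssim r^{2\delta}\Phi_r(w)$. So, for $r_0$ small,
\begin{equation}\label{eq:near}
D(y)\le-c\,r^{-s}+Cr^a\big(1+|k(y)|\big).
\end{equation}

\substep{Step 3: The points with $r<|y|\le\rho$.}
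By \eqref{eq:esign} and \eqref{eq:tailP}, the region $R_y\le|z|<\rho$ contributes at most $C|y|^{2\delta-s}(r/|y|)^a$ to $E(y)$.

Now let $|z|<R_y$. Then $|z|\le|w|/2$ and $|A(z)|\lesssim|z||w|^\delta$. For $u$ between $|b|^2$ and $|A(z)-b|^2$, the number $|z-w|^2+u$ is at least $|w|^2/4$ and equals $|y|^2+O(|z||w|)$. Therefore
\begin{align*}
e(z)-\mathcal G(z,|b|^2)&=|y|^{-s-2}\Big(1+O\Big(\frac{|z|}{|w|}\Big)\Big)\Big(b\cdot A(z)-\frac12|A(z)|^2\Big)\\
&=|y|^{-s-2}\,b\cdot A(z)+O\big(|y|^{2\delta-s-2}|z|^2\big).
\end{align*}
On $B(0,|w|/2)$ the second derivatives of $\mathcal G(\cdot,|b|^2)$ are $O(|b|^2|w|^{-s-4})$. Hence, for some vector $\xi$ independent of $z$,
\[
\mathcal G(z,|b|^2)-e(0)=\xi\cdot z+O\big(|y|^{2\delta-s-2}|z|^2\big).
\]
We add the last two identities and integrate against $P_r$ over $|z|<R_y$. The term $\xi\cdot z$ drops out because $P$ is radial. Using \eqref{eq:tailP} again, we get
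\begin{equation}\label{eq:middle}
E(y)\le C\,\frac{r^a}{|y|^{s+a-2\delta}}+C\,\frac{\mathcal A_x(r,R_y)}{|y|^{s+1-\delta}}.
\end{equation}

\substep{Step 4: The points with $|y|>\rho$.}
Here $|y|$ is comparable to $1$ and $R_y=\rho/4$. For $|z|<\rho/4$,
\[
k(\Gamma(z)-y)-k(y)=-\nabla k(y)\cdot(z,A(z))+O(|z|^2).
\]
For $\rho/4\le|z|<\rho$ we have $P_r(z)\lesssim r^a$, and $\int_{|z|<\rho}|k(\Gamma(z)-y)|\,dz\lesssim1$ because $s<m$. Consequently
\begin{equation}\label{eq:far}
D(y)\le Cr^a+C\mathcal A_x(r,R_y).
\end{equation}

Inserting \eqref{eq:flat}--\eqref{eq:far} into \eqref{eq:positive}, and recalling that $\Phi_r\ge0$ and $\int|k|\,d\mu\lesssim1$, we obtain \eqref{eq:key}.
\end{proof}

\subsection{Boundary points}
For $s<m-1$ a nonempty boundary has positive capacity, so it requires a separate argument.

\begin{proposition}\label{prop:boundary}
If $M$ is any $m$-surface and $s>m-2$, then $\mu(\partial M)=0$.
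\end{proposition}

\begin{proof}
We have $\HH^{m-1}(\partial M)<\infty$. If $m=1$, the claim holds because $\mu$ has no atoms. If $m\ge2$ and $s\ge m-1$, then $\partial M$ has zero $s$-capacity \cite[Theorem 8.7]{M95}. So we may assume that $s>0$ and $1<\alpha<2$. By the density theorem \cite[Theorem 6.9]{M95}, it suffices to show that $\mu(B(x,r))=o(r^{m-1})$ for each $x\in\partial M\cap\supp\mu$.

Let $\eta>0$ be small, and write $B_t^+=B(0,t)\cap\{z_m\ge0\}$. Choose $\rho>0$ and a $C^1$ parametrization $\Gamma:B^+_\rho\to M$ of a neighborhood of $x=\Gamma(0)$, such that $D\Gamma$ stays within $\eta$ of a fixed linear isometry. In this proof $c$ and $C$ depend only on $m$ and $s$, while $C_*$ may depend on anything except $r$ and $y$. Since $B_\rho^+$ is convex, the error $e(z,w)=k(\Gamma(z)-\Gamma(w))-k(z-w)$ satisfies
\[
|e(z,w)|+|z-w|\,|\nabla_ze(z,w)|\le C\eta\,|z-w|^{-s}.
\]
For $0<r\le\rho$ set
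\[
D(y)=\int_{B^+_{\rho/2}}\big[k(\Gamma(z)-y)-k(x-y)\big]Q_r(z)\,dz.
\]
As before, $\int D\,d\mu\ge0$. If $y\notin\Gamma(B_\rho^+)$, the bracket is at most $C_*|z|$, so $D(y)\le C_*r^{\alpha/2}$ by \eqref{eq:tailQ}. If $y=\Gamma(w)$, Lemma \ref{lem:Q} gives
\[
D(y)\le k(w+re_m)-k(w)+C_*r^{\alpha/2}k(w)+E(w),
\]
where $E(w)=\int_{B^+_{\rho/2}}|e(z,w)-e(0,w)|\,Q_r(z)\,dz$. Since $|w+re_m|^2\ge|w|^2+r^2$, the difference $k(w+re_m)-k(w)$ is negative, and it is at most $-c|w|^{-s}$ if $|w|\le r$.

For $|w|\le r$, \eqref{eq:Q} shows that $E(w)\le C\eta|w|^{-s}$, and this is absorbed if $\eta$ is small. For $|w|>r$ we claim that
\[
E(w)\le C\eta\,|w|^{-s}(r/|w|)^{\alpha/2}.
\]
On $|z|<|w|/2$ this follows from the gradient bound and \eqref{eq:tailQ}. On $|z|\ge|w|/2$ we have $Q_r(z)\le C(r/|w|)^{\alpha/2}Q_{|w|}(z)$, and we apply \eqref{eq:Q} with $|w|$ in place of $r$.

Let $r_j=2^{-j}\rho$ and $\phi_j=r_j^{-s-\alpha/2}\mu(\Gamma(B^+_{r_j}))$. Taking $r=r_j$, the inequality $\int D\,d\mu\ge0$ and \eqref{eq:min} yield
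\[
\phi_j\le C_*+C\eta\sum_{0\le i<j}\phi_i,\qquad\text{and hence}\qquad\phi_j\le C_*(1+C\eta)^j.
\]
We fix $\eta$ so that $1+C\eta<2^{1-\alpha/2}$. Then
\[
r_j^{1-m}\mu(\Gamma(B_{r_j}^+))=r_j^{1-\alpha/2}\phi_j\longrightarrow0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put
\[
\gamma=\min(\alpha,1+\delta),\qquad\lambda=s+\gamma=\min(m,s+1+\delta).
\]
Let $L(r)=\log(1/r)$ if $\alpha=1+\delta<2$, and $L(r)=1$ otherwise. We first turn Proposition \ref{prop:key} into a growth estimate.

\begin{lemma}\label{lem:growth}
Let $M$ be of class $C^{1,\delta}$. Then $\mu(B(x,r))\lesssim L(r)\,r^\lambda$ for all $x\in M'\cap\supp\mu$ and $0<r\le r_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:graph} and the definition of $P$,
\[
\mathcal A_x(r,R)\lesssim\int_{|z|<R}|z|^{1+\delta}P_r(z)\,dz\lesssim L(r)\,r^\gamma R^{1+\delta-\gamma}.
\]
Since $a\ge\gamma$, the estimate \eqref{eq:key} implies
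\begin{equation}\label{eq:boot}
\mu(B(x,r))\lesssim L(r)\,r^\lambda\Big(1+\int_{|y-x|>r}|y-x|^{2\delta-\lambda}\,d\mu(y)\Big).
\end{equation}
Suppose that $\mu(B(x,t))\lesssim t^\kappa$ for all $t>0$. This is true for $\kappa=0$. If $\kappa+2\delta\le\lambda$, a sum over dyadic annuli bounds the integral in \eqref{eq:boot} by $Cr^{\kappa+2\delta-\lambda}\log(1/r)$, and so the same growth bound holds with $\kappa+\delta$ in place of $\kappa$. After finitely many steps we reach $\kappa+2\delta>\lambda$. Then the integral in \eqref{eq:boot} is bounded, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all the cases of the theorem, $L=1$. A ball of positive measure is contained in a ball of twice its radius centered on $\supp\mu$. So Lemma \ref{lem:growth}, applied to a compact neighborhood of $M'$ in $M\setminus\partial M$, gives $\mu(B(x,r))\lesssim r^\lambda$ for all $x\in M'$ and $r>0$. This proves (b).

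In case (a) we have $\lambda=m$, and therefore $\mu|_{M'}\le C\,\HH^m|_{M'}$ by \cite[Theorem 6.9]{M95}. Also $s>m-2$, so $\mu(\partial M)=0$ by Proposition \ref{prop:boundary}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: Prescribing the Measure}

In this section $0\le s<m-1$, and $\sigma$ is the normalized surface measure on $\Sp^m\subset\R^{m+1}$. Gradients are tangential to $\Sp^m$. For $\Theta\in SO(m+1)$ we write $|\Theta|=\|\Theta-I\|$. A \emph{test kernel} is a function $G\in C^1(\Sp^m\setminus\{x\})$, for some $x\in\Sp^m$, such that
\[
|G(y)|\le|y-x|^{-s-1},\qquad|\nabla G(y)|\le|y-x|^{-s-2}.
\]

\begin{proposition}\label{prop:prescribe}
Let $\omega$ be a modulus, $\kappa>s+1$ and $C_0>0$. There is $\tau>0$ with the following property. Let $\nu$ be a probability measure on $\Sp^m$ such that $\nu(B(x,r))\le C_0r^\kappa$ for all $x$ and $r$, and
\begin{equation}\label{eq:invariant}
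\Big|\int(G\circ\Theta-G)\,d\nu\Big|\le\tau\,\omega(|\Theta|)
\end{equation}
for all test kernels $G$ and all $\Theta\ne I$. Then there is $h\in C^1(\Sp^m)$ such that $M=\{e^{h(x)}x:x\in\Sp^m\}$ is of class $C^{1,\omega}$, and the $s$-equilibrium measure of $M$ is a constant multiple of the image of $e^{sh/2}\nu$ under $x\mapsto e^{h(x)}x$.
\end{proposition}

\begin{proof}
The constants in this proof depend only on $m,s,\omega,\kappa$ and $C_0$.

\substep{Step 1: The equation for $h$.}
For $x,y\in\Sp^m$ we have $|e^{h(x)}x-e^{h(y)}y|^2=e^{h(x)+h(y)}\Delta_h(x,y)$, where
\[
\Delta_h(x,y)=|x-y|^2+2\cosh(h(x)-h(y))-2.
\]
Let $K_h(x,y)$ be the value of $k$ at a vector of length $\Delta_h(x,y)^{1/2}$, and put
\[
F_h(x)=\int K_h(x,y)\,d\nu(y).
\]
At the point $e^{h(x)}x$, the potential of the image of $e^{sh/2}\nu$ equals $e^{-sh(x)/2}F_h(x)$ if $s>0$, and $F_h(x)-\frac12h(x)-\frac12\int h\,d\nu$ if $s=0$. Define $\Lambda(F)=\frac2s\log F$ in the first case and $\Lambda(F)=2F$ in the second. By Lemma \ref{lem:frostman}, it suffices to find a sufficiently smooth fixed point of
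\[
\mathcal Th=\Lambda(F_h)-\int\Lambda(F_h)\,d\sigma.
\]

\substep{Step 2: Kernel estimates.}
Write $\|h\|=\sup|\nabla h|$. We have
\[
\nabla_xK_h=-\Delta_h^{-1-s/2}\Big(\tfrac12\nabla_x|x-y|^2+\sinh(h(x)-h(y))\,\nabla h(x)\Big).
\]
If $\|h\|\le1$, then $\Delta_h$ is comparable to $|x-y|^2$. So each component of $\nabla_xK_h(x,\cdot)$ is a bounded multiple of a test kernel; this uses only the first derivatives of $h$. The dependence on $h$ is of second order: for $\|h_1\|,\|h_2\|\le1$,
\begin{equation}\label{eq:Kdiff}
|K_{h_1}-K_{h_2}|+|x-y|\,|\nabla_xK_{h_1}-\nabla_xK_{h_2}|\lesssim\frac{(\|h_1\|+\|h_2\|)\,\|h_1-h_2\|}{|x-y|^{s}}.
\end{equation}
Since $\kappa>s+1$, the functions $|x-\cdot|^{-s-1}$ are uniformly $\nu$-integrable. Hence $F_h\in C^1$, and we may differentiate under the integral sign. If $s>0$, then $F_h\gtrsim1$. So in all cases $\Lambda'$ and $\Lambda''$ are bounded on an interval containing the values of all the functions $F_h$.

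\substep{Step 3: The fixed point.}
Define
\[
[h]=\sup_{\Theta\ne I}\frac{\|h\circ\Theta-h\|}{\omega(|\Theta|)},\qquad
\mathcal X=\Big\{h\in C^1(\Sp^m):\int h\,d\sigma=0,\ [h]\le\eta\Big\},
\]
with $\eta$ small, and take $\tau=\eta^2$. The average of $h\circ\Theta$ over $SO(m+1)$ is constant, so $\|h\|\le\omega(2)[h]$. The set $\mathcal X$ is complete for the metric $\|h_1-h_2\|$.

Let $h\in\mathcal X$. Since $K_h(\Theta x,y)=K_{h\circ\Theta}(x,\Theta^{-1}y)$,
\begin{align*}
\nabla(F_h\circ\Theta-F_h)(x)&=\int\big(\nabla_xK_{h\circ\Theta}-\nabla_xK_h\big)(x,\Theta^{-1}y)\,d\nu(y)\\
&\quad+\int\big[\nabla_xK_h(x,\Theta^{-1}y)-\nabla_xK_h(x,y)\big]\,d\nu(y).
\end{align*}
By \eqref{eq:Kdiff} and \eqref{eq:invariant} respectively, both terms are $O(\eta^2\omega(|\Theta|))$. Thus $\|F_h\|\lesssim[F_h]\lesssim\eta^2$. The chain rule and the bound $|\Theta|\lesssim\omega(|\Theta|)$ now give
\[
[\mathcal Th]\lesssim[F_h]+\|F_h\|^2\lesssim\eta^2.
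\]
From \eqref{eq:Kdiff} we also get $\|\mathcal Th_1-\mathcal Th_2\|\lesssim\eta\,\|h_1-h_2\|$ on $\mathcal X$. For $\eta$ small, $\mathcal T$ is therefore a contraction of $\mathcal X$, and it has a fixed point $h$.

Any two points $x,x'\in\Sp^m$ are related by a rotation with $|\Theta|=|x-x'|$. Hence $|\nabla h(x)-\nabla h(x')|\lesssim\omega(|x-x'|)$. As $x-\nabla h(x)$ is normal to $M$ at $e^{h(x)}x$, the surface $M$ is of class $C^{1,\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\kappa=s+1+\delta<m$. Choose a Cantor set $E\subset\Sp^m$ of dimension $\kappa$ and a probability measure $\nu_0$ on $E$ with $\nu_0(B(x,r))\lesssim r^\kappa$. Let $G$ be a test kernel with pole $x$, and let $t=|\Theta|$. We use the size of $G$ near $x$ and its gradient elsewhere. Since $0<\delta<1$,
\[
\int|G\circ\Theta-G|\,d\nu_0\lesssim\sup_{x'}\int_{B(x',5t)}\frac{d\nu_0(y)}{|y-x'|^{s+1}}+t\int_{|y-x|>4t}\frac{d\nu_0(y)}{|y-x|^{s+2}}\lesssim t^\delta.
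\]
As $\sigma$ is rotation invariant, Proposition \ref{prop:prescribe} applies to $\nu=(1-\varepsilon)\sigma+\varepsilon\nu_0$ and $\omega(t)=t^\delta$ once $\varepsilon$ is small. The resulting equilibrium measure charges a bi-Lipschitz image of $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:critical}: The Critical Case}

Now $\alpha=1+\delta\in(1,2)$. Every surface of class $C^{1,\omega}$ is of class $C^{1,\delta}$, so Lemma \ref{lem:growth} applies, but it loses a logarithm. To remove it we keep the cancellation in $\mathcal A_x$. Consider the truncated nonlocal mean curvature
\[
H_r(x)=\int_{M\setminus B(x,r)}\frac{(I-\pi_x)(y-x)}{|y-x|^{m+\alpha}}\,d\HH^m(y).
\]

We first express $H_r$ in a graph chart $\Gamma(u)=(u,A(u))$ as in \eqref{eq:graph}. Let $J$ be the Jacobian of $\Gamma$ and $\rho'=\rho/8$. For $x=\Gamma(u)$ and $y=\Gamma(u+v)$, with $|u|,|v|\le\rho'$, we have
\[
(I-\pi_x)(y-x)=(I-\pi_x)\big(0,A(u+v)-A(u)-DA(u)v\big)=O(|v|^\alpha).
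\]
Moreover, $|y-x|=|D\Gamma(u)v|\,(1+O(|v|^\delta))$ and $J(u+v)=J(u)+O(|v|^\delta)$. Freezing these two factors produces the integrable error $O(|v|^{\delta-m})$. Replacing the truncation $|y-x|>r$ by $|v|>r$ costs $O(1)$, and so does the part of $M$ outside $\Gamma(B(u,\rho'))$. After symmetrizing in $v$ we obtain, for $r<\rho'$,
\begin{equation}\label{eq:chart}
H_r(x)=\frac{J(u)}2\,(I-\pi_x)\int_{r<|v|<\rho'}\frac{\big(0,A(u+v)+A(u-v)-2A(u)\big)}{|D\Gamma(u)v|^{m+\alpha}}\,dv+O(1).
\end{equation}

\begin{lemma}\label{lem:curvature}
For all $x\in M'\cap\supp\mu$ and $0<r\le r_0$,
\[
\mu(B(x,r))\lesssim r^m\big(1+|H_r(x)|\big).
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:chart} in the chart centered at $x$, with $u=0$. Recall that $|A_x(z)|\lesssim|z|^\alpha$, and note that
\[
r^{-\alpha}P_r(z)=c\,|z|^{-m-\alpha}\big(1+O(r^2/|z|^2)\big)\quad\text{for }|z|>r.
\]
It follows that $r^{-\alpha}\mathcal A_x(r,\rho')=c\,|H_r(x)|+O(1)$. Hence, for $0<R\le\rho$,
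\[
r^{-\alpha}\mathcal A_x(r,R)\lesssim1+|H_r(x)|+\log(1/R).
\]
In the present case both exponents of $|y-x|$ in \eqref{eq:key} equal $m-2\delta$. By Lemma \ref{lem:growth},
\[
\int\frac{1+\log(1/R_y)}{|y-x|^{m-2\delta}}\,d\mu(y)\lesssim1.
\]
So the claim follows from \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(a)]
By Proposition \ref{prop:boundary}, it is enough to work near a point $x_0\in M\setminus\partial M$. Let $M'$ be a compact neighborhood of $x_0$, and use the chart $\Gamma$ centered at $x_0$. Let $\widetilde A$ be the product of $A$ with a smooth cutoff which equals $1$ on $B(0,\rho/2)$ and is supported in $B(0,3\rho/4)$. By \eqref{eq:graph} and \eqref{eq:dini},
\[
\iint\frac{|D\widetilde A(u)-D\widetilde A(u')|^2}{|u-u'|^{m+2\delta}}\,du\,du'<\infty.
\]
That is, $\widetilde A$ belongs to the Sobolev space $W^{\alpha,2}(\R^m)$. For $\theta\in\Sp^{m-1}$ put
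\begin{gather*}
T_{r,\theta}(u)=\int_r^{\rho'}\frac{\widetilde A(u+t\theta)+\widetilde A(u-t\theta)-2\widetilde A(u)}{t^{1+\alpha}}\,dt,\\
g_r(u)=\int_{\Sp^{m-1}}|T_{r,\theta}(u)|\,d\theta.
\end{gather*}
The function $g_r$ has three properties.
\begin{itemize}
\item By \eqref{eq:chart} in polar coordinates, $|H_r(\Gamma(u))|\lesssim1+g_r(u)$ for $|u|\le\rho'$.
\item The map $\widetilde A\mapsto T_{r,\theta}$ is a Fourier multiplier bounded by
\[
2\int_0^\infty\big(1-\cos(t\,\theta\cdot\xi)\big)\,t^{-1-\alpha}\,dt\lesssim|\xi|^\alpha.
\]
By Plancherel's theorem and Minkowski's inequality, $\sup_r\|g_r\|_{L^2(\R^m)}<\infty$.
\item We have $|\nabla T_{r,\theta}|\lesssim\int_r^\infty t^{\delta-1-\alpha}\,dt=1/r$. So $|g_r(u)-g_r(u')|\lesssim1$ if $|u-u'|\le r$.
\end{itemize}

Let $\widetilde\mu$ be the projection to $\R^m$ of the restriction of $\mu$ to $M'\cap\Gamma(B(0,\rho'))$. Suppose that $\widetilde\mu(B(u,r/4))>0$, with $r\le r_0$. Then there is $u'\in B(u,r/4)\cap B(0,\rho')$ such that $x=\Gamma(u')\in M'\cap\supp\mu$. By Lemma \ref{lem:curvature},
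\[
\widetilde\mu(B(u,r/4))\le\mu(B(x,r))\lesssim r^m\big(1+g_r(u)\big).
\]
Thus the functions $u\mapsto\widetilde\mu(B(u,r/4))/|B(u,r/4)|$, which are supported in a fixed ball, are bounded in $L^2$. They converge weakly to $\widetilde\mu$ as $r\to0$. Hence $\widetilde\mu$ has an $L^2$ density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(b)]
Fix $\kappa\in(s+1,m)$. By Lemma \ref{lem:singular} below, there is $C_0$ such that, for every $\tau>0$, some probability measure $\nu\perp\sigma$ satisfies the hypotheses of Proposition \ref{prop:prescribe}. The map $x\mapsto e^{h(x)}x$ is bi-Lipschitz, so the resulting equilibrium measure is singular with respect to $\HH^m|_M$.
\end{proof}

\appendix

\section{Proof of the averaging identities}\label{app:kernels}

The inversion $Tz=p+(z-p)/|z-p|^2$ satisfies
\[
|Tz-Tw|=\frac{|z-w|}{|z-p|\,|w-p|},\qquad|Tz-p|=\frac1{|z-p|},
\]
and its $m$-dimensional Jacobian is $|z-p|^{-2m}$.

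\begin{proof}[Proof of Lemma \ref{lem:P}]
Suppose that $\alpha<2$ and $s>0$. Take $p=(0,1)\in\R^m\times\R$. Then $T$ maps $\R^m\cup\{\infty\}$ onto a sphere through $p$. The surface measure of this sphere has the same potential at $Tw$ and at $p$, that is,
\[
|w-p|^s\int|z-w|^{-s}|z-p|^{s-2m}\,dz=\int|z-p|^{s-2m}\,dz.
\]
Since $2m-s=m+\alpha$, this says that $k*P(w)=k(w-p)$. If $\alpha<2$ and $s=0$, then $m=1$, and the same identity is the Poisson formula for the half-plane. So $\Phi_1\ge0$. As $|w-p|\ge\sqrt2\,|w|$ for $|w|\le1$, \eqref{eq:Phi} holds for $r=1$.

If $\alpha\ge2$, then $k$ is superharmonic in $\R^m$, so $\Phi_1\ge0$. Also $k*P\le k*P(0)$. As $L_0\to\infty$, the last number tends to $0$ if $s>0$ and to $-\infty$ if $s=0$. This again gives \eqref{eq:Phi} for $r=1$.

In all cases $\Phi_r(w)=r^{-s}\Phi_1(w/r)$. Finally, \eqref{eq:tailP} follows from $P_r(z)\lesssim r^\alpha|z|^{-m-\alpha}$ if $\alpha<2$, and from $\int|z|^2P_r\lesssim r^2$ if $\alpha\ge2$.
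\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Take $p=-e_m\in\R^m$. Then $T$ maps $\overline{\R^m_+}\cup\{\infty\}$ onto $B(p/2,1/2)$, and
\[
\tfrac14-|Tz-p/2|^2=z_m\,|z-p|^{-2}.
\]
By a classical formula \cite[Chapter II, \S3]{L72}, the density $(\frac14-|\zeta-p/2|^2)^{-\alpha/2}$ has constant $s$-potential on this closed ball. Comparing the values at $Tw$ and at $p$, we get
\[
|w-p|^s\int_{\R^m_+}|z-w|^{-s}z_m^{-\alpha/2}|z-p|^{-m}\,dz=\int_{\R^m_+}z_m^{-\alpha/2}|z-p|^{-m}\,dz.
\]
This is \eqref{eq:Q} for $r=1$, and the general case follows by scaling. The bound \eqref{eq:tailQ} holds because $Q_r(z)\le c\,r^{\alpha/2}z_m^{-\alpha/2}|z|^{-m}$ and $\alpha/2<1$.
\end{proof}

\section{A singular measure for the critical case}

The construction below adapts the stopped series of \cite{P66,S68,K69}. We include the proof because we need the estimate \eqref{eq:invariant} on the sphere.

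\begin{lemma}\label{lem:singular}
Under the assumptions of Theorem \ref{thm:critical}(b), for every small $\varepsilon>0$ there is a probability measure $\nu\perp\sigma$ on $\Sp^m$ such that $\nu(B(x,r))\lesssim r^m\log(2+1/r)$ for all $x$ and $r$, and
\[
\Big|\int(G\circ\Theta-G)\,d\nu\Big|\lesssim\varepsilon\,\omega(|\Theta|)
\]
for all test kernels $G$ and all $\Theta\ne I$. The constants do not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
We build a singular measure on $[0,1]$ and use it as the distribution of the polar angle.

\substep{Step 1: The amplitudes.}
Let $q=2^{1-\delta}>1$, $b_{-1}=0$, and $b_n=2^n\omega(2^{-n})$ for $n\ge0$. The sequence $b_n$ is nondecreasing. The sequence $b_nq^{-n}=2^{n\delta}\omega(2^{-n})$ is nonincreasing, and it is not square summable because \eqref{eq:dini} fails. It is the convolution of $(b_n-b_{n-1})q^{-n}$ with $(q^{-n})_{n\ge0}$, so $(b_n-b_{n-1})q^{-n}$ is not square summable either. We can therefore choose
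\[
0\le c_n\le(b_n-b_{n-1})\,q^{-n},\qquad c_n\to0,\qquad\sum_nc_n^2=\infty.
\]
For every $N\ge0$ we then have
\begin{equation}\label{eq:sums}
2^{-N}\sum_{n\le N}c_n2^{n(1-\delta)}+\sum_{n>N}c_n2^{-n\delta}\lesssim\omega(2^{-N}).
\end{equation}

\substep{Step 2: A singular measure on $[0,1]$.}
Let $f_0=1$ and $f_{n+1}=f_n+\psi_n$, where on each dyadic interval $I$ of length $2^{-n}$,
\[
\psi_n(u)=\min\Big(\varepsilon c_n,\min_If_n\Big)\sin(2^{n+1}\pi u).
\]
Then $0\le f_n\lesssim1+n$. The function $\psi_n$ has mean zero on each such $I$, and it is Lipschitz with constant $C\varepsilon c_n2^n$. Hence $f_n\,du$ converges weakly to a probability measure $\widetilde\nu$ with $\widetilde\nu(I)=\int_If_n$. All these measures give mass at most $C|I'|\log(2/|I'|)$ to any interval $I'\subset[0,1]$.

The oscillation of $f_n$ on $I$ is at most $C\sum_{j<n}c_j2^{j-n}$, which tends to $0$. So $f_n$ converges almost everywhere to the density $f$ of the absolutely continuous part of $\widetilde\nu$. If $f_n(u)\to f(u)>0$, then $\psi_n(u)=\varepsilon c_n\sin(2^{n+1}\pi u)$ for all large $n$, and so $\sum c_n\sin(2^{n+1}\pi u)$ converges. A lacunary series which converges on a set of positive measure has square summable coefficients \cite[Chapter V, \S6]{Z59}. Thus $f=0$ almost everywhere, and $\widetilde\nu$ is singular.

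\substep{Step 3: Transfer to the sphere.}
Let $\varphi\in[0,\pi]$ be the polar angle. We regard $f_n$ and $\psi_n$ as functions on $\Sp^m$ through $u=\varphi/\pi$. Each latitude meets $B(x,r)$ in $\HH^{m-1}$-measure $O(r^{m-1})$. So the measures $f_n\sigma$ satisfy the growth bound of the lemma uniformly in $n$. They converge weakly to a singular measure $Z\nu$, where $\nu$ is a probability measure and $Z=1+O(\varepsilon)$. By the growth bound, they also converge against test kernels. Hence
\begin{equation}\label{eq:series}
Z\int(G\circ\Theta-G)\,d\nu=\sum_{n\ge0}\int(G\circ\Theta-G)\,\psi_n\,d\sigma.
\end{equation}

Fix $n$ and put $\ell=2^{-n}$. With a smooth cutoff at distance $\ell$ from the pole $x$ of $G$, write $G=G_1+G_2$. Since $m-s-1=\delta\in(0,1)$,
\[
\|G_1\|_{L^1(\sigma)}\lesssim\ell^\delta,\qquad\|\nabla G_2\|_{L^1(\sigma)}\lesssim\ell^{\delta-1}.
\]
For $G_1$ we move the rotation onto $\psi_n$, and for $G_2$ we use $\|G_2\circ\Theta-G_2\|_{L^1}\lesssim|\Theta|\,\|\nabla G_2\|_{L^1}$. This gives
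\begin{equation}\label{eq:coarse}
\Big|\int(G\circ\Theta-G)\,\psi_n\,d\sigma\Big|\lesssim\varepsilon c_n\,|\Theta|\,\ell^{\delta-1}.
\end{equation}

Next, $\psi_n=\partial_\varphi\Psi_n$ with $|\Psi_n|\lesssim\varepsilon c_n\min(\ell,\sin\varphi)$. We integrate by parts against the weight $\sin^{m-1}\varphi$ in the term containing $G_2$, and obtain
\begin{equation}\label{eq:fine}
\Big|\int G\,\psi_n\,d\sigma\Big|\lesssim\varepsilon c_n\Big(\ell^\delta+\int|G|\min\Big(1,\frac\ell{\sin\varphi}\Big)\,d\sigma\Big)\lesssim\varepsilon c_n\,\ell^\delta.
\end{equation}
For the last inequality, let $t$ be the distance to the nearest of $x$ and the two poles of the sphere. The integrand is at most $Ct^{-s-1}\min(1,\ell/t)$, and $\int_0^2t^{\delta-1}\min(1,\ell/t)\,dt\lesssim\ell^\delta$. Note that \eqref{eq:fine} also applies to the test kernel $G\circ\Theta$.

Finally, choose $N\ge0$ with $2^{-N}$ comparable to $|\Theta|$. In \eqref{eq:series} we use \eqref{eq:coarse} for $n\le N$ and \eqref{eq:fine} for $n>N$. The lemma then follows from \eqref{eq:sums}.
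\end{proof}

\end{document}
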